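# Regenerating hyperbolic and de Sitter cone 3-manifolds from a circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which closed Newton–Hooke cone 3-manifolds with cone angles $<2\pi$ are rescaled limits of hyperbolic ones. They correspond to the closed geodesics of Thurston's moduli spaces of flat cone spheres, and each of them is a transition from hyperbolic to de Sitter geometry. We deduce that closed de Sitter manifolds with particles exist, and that beyond angle $\pi$ hyperbolic cone manifolds can collapse without producing another Thurston geometry.

## 1. Introduction

Let $M$ be a closed connected 3-manifold and $L\subset M$ a nonempty link with $q$ components. All cone angles $\alpha$ in this paper lie in $(0,2\pi)$. We call $\delta=2\pi-\alpha$ the *curvature*, and write $\bar\delta\in\mathbf R^q$ for the vector of curvatures along $L$.

For $s\in\mathbf R$ consider the quadric
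$$X_s=\{(x_+,x_-,z)\in\mathbf R^2\times\mathbf C \;:\; x_+x_--s|z|^2=1\},$$
of which we keep only the component $x_\pm>0$ when $s\ge0$. It is hyperbolic space for $s>0$ and de Sitter space for $s<0$. Letting $s\to0$ amounts to magnifying the directions transverse to a line. The limit $X_0$ has coordinates $(t,z)$, where $x_\pm=e^{\pm t}$, and the limit group consists of the maps
$$(t,z)\longmapsto (t+\tau,\ e^{i\theta}z+p_+e^t+p_-e^{-t}),\qquad \tau,\theta\in\mathbf R,\quad p_\pm\in\mathbf C .$$
This is *Newton–Hooke geometry*, one of the kinematics of [BL].

**Definition 1.1.** A Newton–Hooke cone structure on $(M,L)$ *regenerates* to hyperbolic (resp. de Sitter) structures if its developing map and holonomy are limits of those of $X_{s_k}$-cone structures on $(M,L)$, with $s_k\to0$ positive (resp. negative).

Cone structures are defined in Section 2. In the de Sitter case the singular curves are timelike geodesics, that is, particles of positive mass.

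Hyperbolic space can be magnified around a point, a plane or a line, and its other limits are degenerations of these three [CDW]. The first limit is Euclidean geometry and leads on to spherical geometry. Its regeneration problem was solved in [PW] for cone angles $\le\pi$, apart from almost products. The second is half-pipe geometry and leads on to anti-de Sitter geometry [Dan]. We solve the regeneration problem for the third.

The answer involves the moduli space of flat cone spheres with given curvatures. By [Th] it carries a complex hyperbolic metric, which we normalize to have holomorphic curvature $-4$.

**Theorem 1.2.** *Let $C$ be a Newton–Hooke cone structure on $(M,L)$ with curvatures $\bar\delta^0$. Then $t$ defines a fibration $M\to\mathbf R/T\mathbf Z$ whose fibers $F_t$ are flat cone spheres with $n\geq4$ cone points. In particular $M=S^2\times S^1$ and $L$ is a closed $n$-braid. The following are equivalent:*

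1. *$C$ regenerates to hyperbolic structures;*
2. *$C$ regenerates to de Sitter structures;*
3. *$t\mapsto F_t$ is a closed geodesic of the moduli space.*

*Every closed geodesic arises in this way, and its length is $T$.*

*Assume these conditions, and put $\varepsilon(\bar\delta)=\delta_1+\dots+\delta_n-4\pi$, the sum running over the $n$ strands. Then $C$ lies in a smooth family of cone structures $C(\bar\delta)$, one for each curvature vector $\bar\delta$ near $\bar\delta^0$. The structure $C(\bar\delta)$ is hyperbolic if $\varepsilon>0$, Newton–Hooke if $\varepsilon=0$, and de Sitter if $\varepsilon<0$. As $\bar\delta\to\bar\delta^0$ with $\varepsilon\ne0$,*
$$\operatorname{vol}C(\bar\delta)=\tfrac12T\,|\varepsilon|\,(1+o(1)).$$
*The hyperbolic structures collapse to a circle of length $T$, and the de Sitter structures are fibered by spacelike spheres.*

No cohomological hypothesis is needed. The moduli spaces are incomplete and their completions are rarely orbifolds, so the existence of closed geodesics needs an argument.

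**Theorem 1.3.** *Let $n\ge4$, and let $\delta_1,\dots,\delta_n\in(0,2\pi)$ have sum $4\pi$, with no subfamily of sum $2\pi$. Then closed geodesics are dense in the unit tangent bundle of the corresponding moduli space.*

There are no closed de Sitter 3-manifolds: they would be complete by Klingler [Kl], which Calabi and Markus [CM] exclude. By Selberg's lemma there are no closed de Sitter orbifolds either, so the cone angles of a closed de Sitter cone manifold cannot all be equal to $\pi$. This obstruction disappears as soon as the angles exceed $\pi$.

**Corollary 1.4.** *For every $\alpha_0\in(\pi,2\pi)$ there is a closed de Sitter 3-manifold with particles whose cone angles all lie in $(\pi,\alpha_0)$, and another whose cone angles all lie in $(\alpha_0,2\pi)$.*

*Proof.* For the first, apply Theorem 1.2 to the example of Section 8, whose four angles equal $\pi$, and increase the angles slightly. For the second, start instead from a geodesic given by Theorem 1.3, with $n$ large and odd and $\delta_j=4\pi/n$. $\square$

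In the proof of the orbifold theorem [BLP, CHK], where angles are at most $\pi$, collapse is the source of the non-hyperbolic geometries. Beyond $\pi$ it need not produce any of them.

**Corollary 1.5.** *There is a 4-component link $L\subset S^2\times S^1$ with the following property. For some angle vectors $\bar\alpha$ arbitrarily close to $(\pi,\pi,\pi,\pi)$, a family of hyperbolic cone structures along $L$ collapses as its angles increase to $\bar\alpha$, yet no cone structure along $L$ with angles $\bar\alpha$ is modelled on any of the seven other Thurston geometries.*

The closest earlier results are the regeneration of hyperbolic structures from Sol by Heusener, Porti and Suárez [HPS1], and Kozai's extension to certain pseudo-Anosov mapping tori [Koz]. There the limit angles are multiples of $\pi$. Among structures with angles $<2\pi$ this leaves only the pillowcase bundles of Section 8. Collapse in irreducible manifolds is studied in [Bar]. In $2+1$ gravity, the flat tori of a torus universe are known to follow a geodesic of their moduli space [HN]. We know of no earlier transition from hyperbolic to de Sitter structures on a closed manifold.

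Our scheme is to deform first the holonomy and then the developing map, inside a family of rescaled models. It comes from [Hod], [PW, §5] and [Dan]. The use of a simple eigenvalue to deform a reducible representation is as in [HPS2]. The equivalence in Theorem 1.2 concerns limits in the sense of Definition 1.1; we do not classify arbitrary Gromov–Hausdorff collapses.

Sections 2 and 3 introduce the models and the area form. Section 4 classifies Newton–Hooke cone structures. Section 5 finds the only obstruction to deforming their holonomy, and Section 6 builds the structures and finishes the proof of Theorem 1.2. Theorem 1.3 is proved in Section 7, and Corollary 1.5 in Section 8.

## 2. The model spaces

For $\sigma\in\mathbf C$, make $\mathbf C^4$ an associative algebra by
$$(u,a,b,v)(u',a',b',v')=(uu'+\sigma ab',\ ua'+av',\ bu'+vb',\ vv'+\sigma ba').$$
The *trace* is $u+v$ and the *determinant* is $uv-\sigma ab$. Let $G_\sigma$ be the group of elements of determinant one. For $\sigma\neq0$ it is $SL_2(\mathbf C)$. The map
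$$(u,a,b,v)\longmapsto(u,\lambda a,\lambda'b,v) \tag{1}$$
is an isomorphism $G_{\lambda\lambda'\sigma}\to G_\sigma$ for all $\lambda,\lambda'\neq0$. The elements $d(\kappa)=(\kappa,0,0,\kappa^{-1})$ are called *diagonal*. Conjugation by $d(\kappa)$ is the map (1) with $\lambda=\kappa^2$ and $\lambda'=\kappa^{-2}$.

For real $s$, the group $G_s$ acts linearly on $\mathbf R^2\times\mathbf C$ by
$$\begin{aligned}
x_+'&=|u|^2x_++2s\operatorname{Re}(u\bar az)+s|a|^2x_-,\\
x_-'&=s|b|^2x_++2s\operatorname{Re}(b\bar vz)+|v|^2x_-,\\
z'&=u\bar b\,x_++u\bar v\,z+s\,a\bar b\,\bar z+a\bar v\,x_-,
\end{aligned}\tag{2}$$
and it preserves $Q_s=x_+x_--s|z|^2$. Indeed, for $s>0$ this is the usual action of $\left(\begin{smallmatrix}u&\sqrt s\,a\\ \sqrt s\,b&v\end{smallmatrix}\right)$ on the Hermitian matrices $\left(\begin{smallmatrix}x_+&\sqrt s\,z\\ \sqrt s\,\bar z&x_-\end{smallmatrix}\right)$, and the identities involved are polynomial in $s$. The kernel of the action is $\pm1$. For $s=0$ we recover the group of the introduction.

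On the part of $X_s$ where $x_\pm>0$ we use the coordinates $(t,z)$ given by $x_\pm=\sqrt{1+s|z|^2}\,e^{\pm t}$. With $z=re^{i\varphi}$, the form $-Q_s$ induces
$$g_s=(1+sr^2)\,dt^2+s\Big(\frac{dr^2}{1+sr^2}+r^2d\varphi^2\Big). \tag{3}$$
For $s>0$ this is the hyperbolic metric. For $s<0$, $-g_s$ is the de Sitter metric and the axis $z=0$ is a timelike geodesic. For every $s$, the element $d(\kappa)$ with $\kappa^2=e^{\tau+i\psi}$ acts by $(t,z)\mapsto(t+\tau,e^{i\psi}z)$.

**Definition 2.1.** Let $\Lambda$ be a lattice of the $(t,\varphi)$-plane generated by $(0,\alpha)$ and $(\tau,\psi)$, with $\tau>0$. A *tube of angle $\alpha$* is $(\mathbf R^2/\Lambda)\times(0,r_0]$ with the developing map $(t,\varphi,r)\mapsto(t,re^{i\varphi})$. An *$X_s$-cone structure* on $(M,L)$ is a $(G_s/{\pm1},X_s)$-structure on $M-L$ in which a punctured neighborhood of each component of $L$ is a tube.

**Lemma 2.2.** *Let $\omega^2\neq1$. The centralizer of $d(\omega)$ in $G_\sigma$ is the diagonal subgroup. Suppose that $g=(u,a,b,v)\in G_\sigma$ has trace $\omega+\omega^{-1}$ and that $u$ is close to $\omega$. Then $g$ is conjugate to $d(\omega)$ by an element depending smoothly on $(g,\sigma,\omega)$.*

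*Proof.* The first claim follows from (1). For the second, put $K=(u-\omega^{-1},-a,b,u-\omega^{-1})$. Multiplying out gives $gK=Kd(\omega)$ and $\det K=(u-\omega^{-1})(\omega-\omega^{-1})\ne0$. Divide $K$ by a square root of its determinant. $\square$

## 3. Flat cone spheres

Fix $\delta_1,\dots,\delta_n\in(0,2\pi)$ with sum $4\pi$. Put $\alpha_j=2\pi-\delta_j$ and $\omega_j=e^{-i\delta_j/2}$. Let $\mathbb F$ be the free group on positively oriented meridians $m_1,\dots,m_n$ of the $n$-punctured sphere, whose fundamental group is $\Gamma=\mathbb F/\langle\langle m_1\cdots m_n\rangle\rangle$.

Let $\chi$ be the character with $\chi(m_j)=\omega_j^2=e^{i\alpha_j}$. Let $V\cong\mathbf C^n$ be the space of maps $c:\mathbb F\to\mathbf C$ with $c(\gamma\gamma')=c(\gamma)+\chi(\gamma)c(\gamma')$. For $c\in V$ put
$$e_j=\chi(m_1\cdots m_{j-1})\,c(m_j).$$
The cocycles of $\Gamma$ form the hyperplane $Z=\{\sum e_j=0\}$, and the coboundaries form a line $B\subset Z$. A developing map of a marked flat cone sphere has holonomy $z\mapsto\chi(\gamma)z+c(\gamma)$, with $c\in Z$.

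Let $\mathcal T$ be the space of marked flat cone spheres with these curvatures, up to oriented similarity. Let $\mathcal M$ be its quotient by the pure mapping class group.

**Theorem 3.1** (Thurston [Th]; see also [McM]). *Area is given by a Hermitian form $h$ of signature $(1,n-3)$ on $Z/B$, invariant under the mapping classes that preserve the curvatures. The cocycle defines a local homeomorphism from $\mathcal T$ to the complex hyperbolic space $\mathbf P\{h>0\}$. The metric completion of $\mathcal M$ is a complex hyperbolic cone manifold, obtained by adding strata of real codimension at least $2$. It is compact if no subfamily of the $\delta_j$ has sum $2\pi$.*

By a *closed geodesic* of length $T$ we mean a unit speed geodesic $(F_t)_{t\in\mathbf R}$ in $\mathcal T$, together with an orientation-preserving mapping class that translates it by $T$. The mapping class may permute points of equal curvature.

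**Lemma 3.2.** *For $c,c'\in Z$,*
$$2i\,h(c,c')=\sum_j\frac{e_j\bar e'_j}{1-\omega_j^2}+\sum_{j<k}e_j\bar e'_k. \tag{4}$$

*Proof.* We have $(1-\omega_j^2)^{-1}=\frac12+\frac i2\cot\frac{\alpha_j}2$ and $\sum e_j=0$. So for $c'=c$ the formula reads
$$h(c,c)=\frac12\sum_{j<k}\operatorname{Im}(e_j\bar e_k)+\frac14\sum_j|e_j|^2\cot\frac{\alpha_j}2. \tag{5}$$
By polarization it suffices to prove (5) on the open set of cocycles of flat cone spheres.

Cut such a sphere along arcs from a base point to the cone points, and develop the resulting disc with the base point at $0$. Its boundary, traversed clockwise, passes through points $o_0,w_1,o_1,\dots,w_n,o_n=o_0$. Here $o_j=c(m_1\cdots m_j)$, so that $o_j-o_{j-1}=e_j$, and the rotation of angle $\alpha_j$ about $w_j$ maps the arc $w_jo_{j-1}$ to the arc $w_jo_j$. Straightening both arcs therefore does not change the signed area.

The clockwise area of the polygon $o_0\dots o_n$ is the first term of (5). The clockwise areas of the isosceles triangles $o_{j-1}w_jo_j$ give the second. $\square$

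## 4. Newton–Hooke cone structures

Let $C$ be a Newton–Hooke cone structure on $(M,L)$. The group $G_0$ preserves $dt$, and also the orientation and the metric $|dz|^2$ of its level sets. Thus $M$ is foliated, transversely to $L$, by complete oriented flat cone surfaces.

**Lemma 4.1.** *The leaves are spheres, and they are the fibers of a fibration $t:M\to\mathbf R/T\mathbf Z$.*

*Proof.* Choose a vector field $\xi$ with $dt(\xi)=1$ which equals $\partial_t$ on the tubes. Its flow permutes the leaves transitively. Let $P\subset\mathbf R$ be the stabilizer of a leaf $F$. A component of $L$ is an orbit of some period $\tau\in P$, and its intersection with $F$ is in bijection with $P/\tau\mathbf Z$.

By the Gauss–Bonnet and Cohn-Vossen theorems, the total curvature of $F$ is at most $4\pi$. Hence this intersection is finite, and $P=T\mathbf Z$ for some $T>0$. It follows that $M$ is the mapping torus of the time $T$ map of $F$. So $F$ is compact, and since its total curvature is positive it is a sphere. $\square$

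We can now write
$$\pi_1(M-L)=\langle\,\Gamma,\eta\mid\eta\gamma\eta^{-1}=\beta(\gamma)\,\rangle.$$
Here $\beta$ is a braid automorphism of $\mathbb F$. It fixes $m_1\cdots m_n$, and sends each $m_j$ to a conjugate of a generator belonging to the same component of $L$. By Lemma 2.2, the holonomy can be conjugated to the form
$$\begin{aligned}
\eta&:(t,z)\mapsto(t+T,\ e^{i\theta}z),\\
\gamma&:(t,z)\mapsto\big(t,\ \chi(\gamma)z+e^tc_+(\gamma)+e^{-t}c_-(\gamma)\big)\qquad(\gamma\in\Gamma),
\end{aligned}\tag{6}$$
with $c_\pm\in Z$. The fiber $F_t$ has cocycle $c(t)=e^tc_++e^{-t}c_-$, and the relations of the group say
$$c_\pm\circ\beta=e^{\mp T+i\theta}c_\pm. \tag{7}$$
Define real numbers $A$ and $J$ by
$$2h(c_-,c_+)=A+iJ.$$

**Lemma 4.2.** *All fibers have area $A$, and $n\ge4$. The numbers $e^{\pm T+i\theta}$ are algebraically simple eigenvalues of the map $\beta^*:c\mapsto c\circ\beta$ on $V$. The path $F_t$ is a geodesic if and only if $J=0$, and then it has unit speed.*

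*Proof.* Since $\beta^*$ preserves $h$, (7) gives $h(c_\pm,c_\pm)=0$. Hence the area of $F_t$ is $h(c(t),c(t))=A$, and $A>0$. So $c_+$ and $c_-$ span a plane of signature $(1,1)$ in $Z/B$, and $n\geq4$.

The orthogonal complement of this plane is invariant and, by Theorem 3.1, negative definite. The eigenvalues of $\beta^*$ on it therefore have modulus one. On $B$ and on $V/Z$ the map $\beta^*$ is the identity. This proves simplicity.

The complex geodesic spanned by $c_\pm$ is the half-plane $\operatorname{Re}w>0$, where $[\zeta c_++c_-]$ has coordinate $w=2\zeta\,h(c_+,c_-)$. Its metric is $|dw|/(2\operatorname{Re}w)$. Our path is the ray $w=e^{2t}(A-iJ)$, which proves the last assertion. $\square$

**Proposition 4.3.** *Every closed geodesic is the path of fibers of a Newton–Hooke cone structure.*

*Proof.* The geodesic develops to $[c(t)]$, where $c(t)=e^tc_++e^{-t}c_-$, the $c_\pm$ are null, and $h(c_-,c_+)>0$. The mapping class, or its inverse, is induced by a braid automorphism $\beta$ with $[c(t+T)\circ\beta]=[c(t)]$. As $\beta^*$ preserves $h$, (7) holds in $Z/B$ for some $\theta$. The eigenvalues differ from $1$, so we can choose representatives for which (7) holds in $Z$. Scale $F_t$ so that it has a developing map $D_t$ with cocycle $c(t)$; this map is unique.

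Triangulate $F_{t_0}$ geodesically, with vertices at the cone points. The vertices of a developed triangle are fixed points of conjugates of meridians. As the cocycle varies, they move along curves $z=p_+e^t+p_-e^{-t}$, which are $G_0$-images of the axis. For $t$ near $t_0$ the triangles remain nondegenerate, and by Theorem 3.1 they glue to $F_t$.

The prisms swept out by these triangles in $X_0$ are glued by the maps $\gamma$ of (6). This gives a Newton–Hooke cone structure on $\bigsqcup_tF_t$, with developing map $(t,D_t)$. Since $c(t+T)\circ\beta=e^{i\theta}c(t)$, the isometries $F_t\to F_{t+T}$ defined by the mapping class read in charts as the map $\eta$ of (6). The quotient by them is the required structure. $\square$

## 5. Deformations of the holonomy

We keep $C$ as in Section 4 and let the real curvature vector $\bar\delta$ vary near $\bar\delta^0$. As before $\omega_j=e^{-i\delta_j/2}$, so that $\prod\omega_j=e^{-i\varepsilon/2}$.

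For $a,b\in\mathbf C^n$ in a bounded set and $\sigma\in\mathbf C$ small, let
$$M_j=(u_j,a_j,b_j,v_j)\in G_\sigma$$
be the unique element of trace $\omega_j+\omega_j^{-1}$ with $u_j$ near $\omega_j$. Since $\omega_j^2\neq1$, it depends analytically on all the variables, and
$$u_j=\omega_j\Big(1+\sigma\frac{a_jb_j}{1-\omega_j^2}+O(\sigma^2)\Big).$$

By (2), the holonomy (6) lifts to a representation $\rho_0$ in $G_0$. Its meridians are the elements $M_j$ with $\bar\delta=\bar\delta^0$, $\sigma=0$ and
$$a^0_j=\omega_j^{-1}c_-(m_j),\qquad b_j^0=\omega_j\,\overline{c_+(m_j)}. \tag{8}$$
Further, $\rho_0(\eta)=d(\kappa_0)$, where $\kappa_0^2=\lambda_0:=e^{T+i\theta}$. A priori the relations hold only up to sign. The signs are correct because $u$ is a homomorphism on $G_0$ and $\prod\omega_j=1$.

Write the first entry of the product $\Pi=M_1\cdots M_n$ as
$$U(a,b,\sigma,\bar\delta)=e^{-i\varepsilon/2}\big(1+\sigma\mu(a,b,\sigma,\bar\delta)\big), \tag{9}$$
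with $\mu$ analytic.

**Lemma 5.1.** $\mu(a^0,b^0,0,\bar\delta^0)=iA-J$.

*Proof.* Expanding the product to first order in $\sigma$ gives
$$\mu|_{\sigma=0}=\sum_j\frac{a_jb_j}{1-\omega_j^2}+\sum_{j<k}\frac{a_jb_k}{\omega_j\,(\omega_{j+1}\cdots\omega_{k-1})^2\,\omega_k}.$$
After substituting (8), this becomes the right side of (4) for $c=c_-$ and $c'=c_+$. So it equals $2i\,h(c_-,c_+)=iA-J$. $\square$

**Corollary 5.2.** *If $C$ regenerates to hyperbolic or to de Sitter structures, then $J=0$.*

*Proof.* Lift the holonomies of the meridians to elements of $G_{s_k}$ converging to $\rho_0(m_j)$. They are rotations, so their eigenvalues have modulus one. Hence they are of the form $M_j$, for real curvatures converging to $\bar\delta^0$.

Their product is $\pm1$ and tends to $1$, so it equals $1$ for large $k$. By (9), the corresponding values $\mu_k$ satisfy $|1+s_k\mu_k|=1$. As $s_k$ is real and nonzero, $\operatorname{Re}\mu_k=-s_k|\mu_k|^2/2\to0$. Now apply Lemma 5.1. $\square$

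There is no further obstruction.

**Proposition 5.3.** *Suppose $J=0$. For $\bar\delta$ near $\bar\delta^0$ there are a real number $s(\bar\delta)$ and a representation*
$$\rho_{\bar\delta}:\pi_1(M-L)\to G_{s(\bar\delta)},$$
*both analytic in $\bar\delta$, such that $\rho_{\bar\delta^0}=\rho_0$ and $\rho_{\bar\delta}(m_j)$ has trace $\omega_j+\omega_j^{-1}$. Moreover, $s/\varepsilon$ extends to an analytic function whose value at $\bar\delta^0$ is $1/(2A)$.*

*Proof.* We first solve the relations involving $\eta$, treating $\sigma$ as a free complex parameter. The relation $\Pi=1$ will then determine $\sigma$.

*Step 1: the action of the braid.* Evaluate the word $\beta(m_j)$ on $M_1,\dots,M_n$. The result has trace $\omega_j+\omega_j^{-1}$ and first entry near $\omega_j$, so it is again of the form $M_j$. This defines an analytic map
$$(a,b)\longmapsto\Phi_{\sigma,\bar\delta}(a,b)\in\mathbf C^n\times\mathbf C^n.$$
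Since $\beta$ fixes $m_1\cdots m_n$, we have $\Pi\circ\Phi=\Pi$.

At $(\sigma,\bar\delta)=(0,\bar\delta^0)$ the map $\Phi$ is linear. Under the identifications (8), it is $\beta^*$ on the $a$-variables and the complex conjugate of $\beta^*$ on the $b$-variables. By (7) and Lemma 4.2, $a^0$ and $b^0$ are eigenvectors of these two blocks, with algebraically simple eigenvalues $\lambda_0$ and $\lambda_0^{-1}$.

Choose linear forms $f,f'$ with $f(a^0)=f'(b^0)=1$, and consider the system
$$\Phi_{\sigma,\bar\delta}(a,b)=(\lambda a,\lambda'b),\qquad f(a)=f'(b)=1, \tag{10}$$
in the unknowns $(a,b,\lambda,\lambda')$. Because the eigenvalues are simple, its linearization at $(a^0,b^0,\lambda_0,\lambda_0^{-1})$ is invertible. The implicit function theorem gives a solution that is holomorphic in $\sigma$ and analytic in $\bar\delta$.

*Step 2: $\lambda\lambda'=1$.* From $\Pi\circ\Phi=\Pi$, the system (10) and the isomorphism (1), we obtain
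$$U(a,b,\sigma,\bar\delta)=U(\lambda a,\lambda'b,\sigma,\bar\delta)=U(a,b,\lambda\lambda'\sigma,\bar\delta).$$
By Lemma 5.1, $\partial U/\partial\sigma\neq0$ at the base point. So for all nearby $(a,b,\bar\delta)$, the function $U$ is injective in $\sigma$ on a fixed small disc. Hence $\lambda\lambda'=1$ for $\sigma\ne0$, and by continuity also for $\sigma=0$.

Let $\kappa$ be the square root of $\lambda$ near $\kappa_0$. Now (10) says that $\beta$ acts on $(M_1,\dots,M_n)$ as conjugation by $d(\kappa)$. In particular $\Pi$ commutes with $d(\kappa)$, so $\Pi$ is diagonal by Lemma 2.2. Thus $\Pi=1$ if and only if $U=1$.

*Step 3: the value of $\sigma$.* Along our solution, the equation $U=1$ reads
$$\sigma\mu=e^{i\varepsilon/2}-1,$$
where $\mu=iA$ at the base point. It has a unique small solution $\sigma(\bar\delta)$. This solution is of the form $\sigma=\varepsilon\,k(\bar\delta)$, with $k$ complex valued and analytic, and $k(\bar\delta^0)=1/(2A)$. Then $m_j\mapsto M_j$, $\eta\mapsto d(\kappa)$ defines a representation of $\pi_1(M-L)$ in $G_\sigma$.

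Finally put $s=\varepsilon|k|$, and compose with the isomorphism $G_\sigma\to G_s$ of type (1) that multiplies the third entry by $k/|k|$. Since $k(\bar\delta^0)>0$, this does not change the representation at $\bar\delta^0$. $\square$

## 6. Construction of the structures

**Proposition 6.1.** *For $\bar\delta$ near $\bar\delta^0$, the representation $\rho_{\bar\delta}$ is the holonomy of an $X_{s(\bar\delta)}$-cone structure $C(\bar\delta)$ on $(M,L)$ with curvatures $\bar\delta$. The developing maps depend smoothly on $\bar\delta$, and $C(\bar\delta^0)=C$.*

*Proof.* Let $D$ be the developing map of $C$. We begin with a tube, with meridian $m$ and longitude $l$. By Lemma 2.2 there are elements $K_{\bar\delta}\in G_{s(\bar\delta)}$, smooth in $\bar\delta$, with
$$K_{\bar\delta}^{-1}\rho_{\bar\delta}(m)K_{\bar\delta}=d(e^{-i\delta/2}).$$
After multiplying them by a fixed diagonal element, we may assume that $D$ is $K_{\bar\delta^0}\cdot(t,re^{i\varphi})$ on the universal cover of the tube.

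The element $K_{\bar\delta}^{-1}\rho_{\bar\delta}(l)K_{\bar\delta}$ commutes with $d(e^{-i\delta/2})$, so it is diagonal. It translates $(t,\varphi)$ by a vector $(\tau(\bar\delta),\psi(\bar\delta))$, which we choose smoothly, starting from the lattice vector of $C$. Let $(t,\varphi)\mapsto(t^*,\varphi^*)$ be the linear map taking the lattice basis of $C$ to the basis $(0,2\pi-\delta)$, $(\tau(\bar\delta),\psi(\bar\delta))$. Then
$$(t,\varphi,r)\longmapsto K_{\bar\delta}\cdot(t^*,re^{i\varphi^*}) \tag{11}$$
is equivariant, and it is the developing map of a tube of angle $2\pi-\delta$.

Let $N\subset M-L$ be a compact core that overlaps the tubes in a collar of $\partial N$. Choose a smooth compactly supported function $\phi$ on $\widetilde N$ whose translates add up to $1$. Put
$$Y_{\bar\delta}(x)=\sum_{\gamma\in\pi_1N}\phi(\gamma^{-1}x)\,\rho_{\bar\delta}(\gamma)D(\gamma^{-1}x)\ \in\ \mathbf R^2\times\mathbf C.$$
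This map is $\rho_{\bar\delta}$-equivariant and equals $D$ at $\bar\delta^0$. Interpolate linearly between it and (11), using a cutoff function on the collar, and divide the result by the square root of its $Q_{s(\bar\delta)}$-value.

For $\bar\delta$ near $\bar\delta^0$ we obtain equivariant maps to $X_{s(\bar\delta)}$. They depend smoothly on $\bar\delta$ and agree with (11) near $L$. Since $N$ is compact, they remain local diffeomorphisms. $\square$

*Proof of Theorem 1.2.* Lemmas 4.1 and 4.2 give the fibration, and show that condition 3 means $J=0$. Proposition 4.3 realizes all closed geodesics. By Corollary 5.2, each of conditions 1 and 2 implies condition 3. Conversely, if $J=0$, Propositions 5.3 and 6.1 give the family $C(\bar\delta)$. As $s$ has the sign of $\varepsilon$, conditions 1 and 2 follow.

By (3), the volume form of $X_s$ is $|s|\,r\,dt\,dr\,d\varphi$. The developing maps converge smoothly on a compact fundamental domain of $N$, and they are given by (11) on the tubes. Hence $\operatorname{vol}C(\bar\delta)/|s|\to TA$. Since $s/\varepsilon\to1/(2A)$, this is the volume formula.

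For the remaining assertions, let $\bar\delta'$ be the orthogonal projection of $\bar\delta$ to the hyperplane $\varepsilon=0$. Then $|\bar\delta-\bar\delta'|=O(|s|)$. Let $(t',z')$ be the developing map of the Newton–Hooke structure $C(\bar\delta')$. The function $t'$ fibers $M$ over a circle whose length $T'$ tends to $T$.

Fix a metric $\|\cdot\|$ on $M-L$ equal to $dt^2+dr^2+r^2d\varphi^2$ on the tubes. On the fundamental domain of $N$, the developing maps of $C(\bar\delta)$ and $C(\bar\delta')$ differ by $O(|s|)$ in the $C^1$ norm. On the tubes, their coframes $dt^*,dr,r\,d\varphi^*$ differ by $O(|s|)$. So by (3), the pull-back $g$ of $g_s$ to $C(\bar\delta)$ satisfies, for every tangent vector $w$,
$$g(w,w)=dt'(w)^2+s\,|dz'(w)|^2+O\big(|s|\,|dt'(w)|\,\|w\|+s^2\|w\|^2\big).$$
The error term is at most $O(\sqrt{|s|})\cdot\big(dt'(w)^2+|s|\,|dz'(w)|^2\big)$.

If $s<0$, it follows that $-g$ is positive on $\ker dt'$, so the fibers of $t'$ are spacelike. If $s>0$, then $t'$ is $(1+o(1))$-Lipschitz, its fibers have diameter $O(\sqrt s)$, and along $L$ it has speed $1+o(1)$. Therefore $C(\bar\delta)$ converges to the circle of length $T$. $\square$

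## 7. Closed geodesics

We prove Theorem 1.3 by the recurrence and closing argument used for hyperbolic systems with singularities; compare [KS]. The point is that a typical geodesic approaches the missing strata much more slowly than it is shadowed.

Let $\varrho:\mathcal M\to(0,1]$ be the minimum of $1$ and the distance to the strata added in the completion. We also regard $\varrho$ as a function on $\mathcal T$. Geodesics from $x\in\mathcal T$ exist up to time $\varrho(x)$, so the ball of that radius develops isometrically onto a ball of complex hyperbolic space.

**Lemma 7.1.** *For almost every unit tangent vector $v$ of $\mathcal M$, the geodesic $\gamma_v$ is defined on all of $\mathbf R$, and there is $c>0$ such that*
$$\varrho(\gamma_v(t))\ge c\,e^{-|t|/2}\qquad\text{for all }t. \tag{12}$$

*Proof.* By Theorem 3.1, the completion is a compact cone manifold and the added strata have codimension at least $2$. Hence $\{\varrho\le r\}$ has volume $O(r^2)$.

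Let $S(r)$ be the set of vectors whose geodesic reaches $\{\varrho\le r\}$ at some time in $[-1,1]$. Such a geodesic is defined, and lies in $\{\varrho\le2r\}$, at some time in $r\mathbf Z\cap[-1,1]$. The geodesic flow preserves Liouville measure where it is defined, so $S(r)$ has measure $O(r)$.

Letting $r\to0$, we see that almost every geodesic is complete. By the Borel–Cantelli lemma, for almost every $v$ there are only finitely many $k\in\mathbf Z$ with $\dot\gamma_v(k)\in S(e^{-|k|/2})$. This gives (12). $\square$

*Proof of Theorem 1.3.* Let $O$ be a nonempty open set of unit vectors. For some $c>0$, the vectors of $O$ that satisfy (12) form a set of positive measure. By Poincaré recurrence, there is a vector $v$ in this set whose orbit returns to the set at arbitrarily large times $R$ and arbitrarily close to $v$. Applying (12) at both ends gives
$$\varrho(\gamma_v(t))\ge c\max\big(e^{-t/2},e^{(t-R)/2}\big),\qquad0\le t\le R. \tag{13}$$

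Lift $\gamma_v$ to a geodesic $\gamma$ of $\mathcal T$, and let $\hat\gamma$ be its development. There is a mapping class $f$ such that $f\dot\gamma(0)$ is at distance $\nu$ from $\dot\gamma(R)$, where $\nu$ is as small as we wish.

We use the standard closing lemma in complex hyperbolic space, whose curvature is at most $-1$. It states that, for $R$ large and $\nu$ small, the isometry induced by $f$ is loxodromic and its axis $\ell$ satisfies
$$d(\hat\gamma(t),\ell)\le C_0\,\nu\,(e^{-t}+e^{t-R}),\qquad0\le t\le R,$$
with $C_0$ independent of $R$ and $\nu$. By (13), for small $\nu$ the right side is less than $\varrho(\gamma(t))/10$. Hence the nearest point projection of $\hat\gamma|_{[0,R]}$ to $\ell$ lifts to a continuous path $p(t)$ in $\mathcal T$, close to $\gamma(t)$.

Both $p(R)$ and $fp(0)$ lie in the ball of radius $c$ about $\gamma(R)$, and both develop into $\ell$. So they are joined in this ball by a lift of a segment of $\ell$. Thus the component through $p(0)$ of the preimage of $\ell$ is invariant under $f$. It is a complete geodesic translated by $f$, that is, a closed geodesic. As $\nu\to0$, its tangent vector at $p(0)$ tends to $\dot\gamma(0)$, so it meets $O$. $\square$

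## 8. Pillowcase bundles

Consider
$$P=\begin{pmatrix}1&2\\2&5\end{pmatrix},\qquad T=\log(3+2\sqrt2).$$
Choose linear forms $x,y$ on $\mathbf R^2$ with $x\circ P=e^{-T}x$, $y\circ P=e^Ty$ and $dx\wedge dy>0$. Identify $\mathbf R^2\times\mathbf R$ with $X_0$ by
$$(p,t)\longmapsto\big(t,\ e^tx(p)+ie^{-t}y(p)\big).$$
The translations by $\mathbf Z^2$, the involution $p\mapsto-p$ and the map $(p,t)\mapsto(Pp,t+T)$ all act through $G_0$. The quotient is a Newton–Hooke cone structure on $S^2\times S^1$. Since $P\equiv I\bmod2$, its singular link $L$ has four components, each of angle $\pi$. This is a Sol orbifold, doubly covered by a torus bundle as in [HPS1].

Here $\chi=\pm1$, the cocycle $c_+$ is real and $c_-$ is imaginary. So the right side of (4) is imaginary, and $J=0$. Theorem 1.2 gives a cone structure for all angles near $(\pi,\pi,\pi,\pi)$. It is hyperbolic if $\sum\alpha_j<4\pi$ and de Sitter if $\sum\alpha_j>4\pi$, and its volume is asymptotic to
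$$\log(1+\sqrt2)\,\Big|\sum\alpha_j-4\pi\Big|.$$

**Remark 8.1.** If we replace $x$ by $e^{i\vartheta}x$ with $0<|\vartheta|<\pi/2$, we obtain Newton–Hooke cone structures on the same link, with the same angles and with $J\neq0$. They regenerate to neither geometry.

*Proof of Corollary 1.5.* Take $\bar\alpha$ near $(\pi,\pi,\pi,\pi)$ with $\sum\alpha_j=4\pi$ and no $\alpha_j$ equal to $\pi$. The member of our family with these angles is a Newton–Hooke structure that regenerates. Applying Theorem 1.2 to it gives hyperbolic cone structures that collapse as their angles increase to $\bar\alpha$. By Kojima [Koj], the complement of the singular link of a closed hyperbolic cone manifold has a complete hyperbolic metric of finite volume, so this holds for $M-L$.

Suppose that $(M,L)$ has a cone structure with angles $\bar\alpha$ modelled on a non-hyperbolic Thurston geometry. The geometry is not Sol, whose only rotations have angle $\pi$. It is not $\mathbf S^3$, since $M$ would then be an Alexandrov space of curvature $\ge1$ with infinite fundamental group.

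In the remaining five cases there is a unit Killing field on $M$, defined up to sign and tangent to $L$:

- For $\mathbf E^3$, it comes from the splitting theorem for Alexandrov spaces, applied to the two-ended universal cover of $M$.
- For the four fibered geometries, it is the vertical field, because a rotation whose angle is not a multiple of $\pi$ has a vertical axis.

On a cover of $M$ of degree at most two, the closure of the flow of this field is a torus of isometries. Hence a circle acts effectively on a finite cover of the exterior of $L$. This contradicts the hyperbolicity of $M-L$. $\square$

## References

[BL] H. Bacry, J.-M. Lévy-Leblond, *Possible kinematics*, J. Math. Phys. 9 (1968).

[Bar] A. Paiva Barreto, *Deformations of hyperbolic cone-structures: study of the collapsing case*, arXiv:1201.2923.

[BLP] M. Boileau, B. Leeb, J. Porti, *Geometrization of 3-dimensional orbifolds*, Ann. of Math. 162 (2005).

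[CM] E. Calabi, L. Markus, *Relativistic space forms*, Ann. of Math. 75 (1962).

[CDW] D. Cooper, J. Danciger, A. Wienhard, *Limits of geometries*, Trans. Amer. Math. Soc. 370 (2018).

[CHK] D. Cooper, C. Hodgson, S. Kerckhoff, *Three-dimensional orbifolds and cone-manifolds*, MSJ Memoirs 5 (2000).

[Dan] J. Danciger, *A geometric transition from hyperbolic to anti-de Sitter geometry*, Geom. Topol. 17 (2013).

[HPS1] M. Heusener, J. Porti, E. Suárez, *Regenerating singular hyperbolic structures from Sol*, J. Differential Geom. 59 (2001).

[HPS2] M. Heusener, J. Porti, E. Suárez, *Deformations of reducible representations of 3-manifold groups into $SL_2(\mathbf C)$*, J. Reine Angew. Math. 530 (2001).

[Hod] C. Hodgson, *Degeneration and regeneration of geometric structures on three-manifolds*, thesis, Princeton University (1986).

[HN] A. Hosoya, K. Nakao, *(2+1)-dimensional pure gravity for an arbitrary closed initial surface*, Class. Quantum Grav. 7 (1990).

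[KS] A. Katok, J.-M. Strelcyn, *Invariant manifolds, entropy and billiards; smooth maps with singularities*, Lecture Notes in Math. 1222 (1986).

[Kl] B. Klingler, *Complétude des variétés lorentziennes à courbure constante*, Math. Ann. 306 (1996).

[Koj] S. Kojima, *Deformations of hyperbolic 3-cone-manifolds*, J. Differential Geom. 49 (1998).

[Koz] K. Kozai, *Hyperbolic structures from Sol on pseudo-Anosov mapping tori*, Geom. Topol. 20 (2016).

[McM] C. McMullen, *The Gauss–Bonnet theorem for cone manifolds and volumes of moduli spaces*, Amer. J. Math. 139 (2017).

[PW] J. Porti, H. Weiss, *Deforming Euclidean cone 3-manifolds*, Geom. Topol. 11 (2007).

[Th] W. Thurston, *Shapes of polyhedra and triangulations of the sphere*, Geom. Topol. Monogr. 1 (1998).
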